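# The sharp logarithmic threshold for unconditional spectral decompositions of one-dimensional Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral decomposition of the periodic or antiperiodic Dirac operator converges unconditionally for every distributional potential whose Fourier coefficients are eventually bounded by $c/\log|m|$ with $c<1/2$. The constant $1/2$ is optimal. For all regular boundary conditions we treat Fourier decay $o(1/\log|\xi|)$, and also sums of an $L^1$ potential and a potential with Fourier transform in $L^r$, $r<\infty$. Finally, we prove a converse to the Bari–Markus estimate of Djakov and Mityagin.

## 1. Known and new results

In $L^2([0,\pi];\mathbb C^2)$ consider
$$\mathcal Ly=i\begin{pmatrix}1&0\\0&-1\end{pmatrix}y'+vy,\qquad v=\begin{pmatrix}0&P\\Q&0\end{pmatrix},$$
with regular boundary conditions. Here $P,Q$ are complex distributions supported in $[0,\pi]$, and
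$$p(\xi)=\frac1\pi\int_0^\pi Pe^{-i\xi x}dx,\qquad q(\xi)=\frac1\pi\int_0^\pi Qe^{-i\xi x}dx .$$
For the periodic and antiperiodic conditions $Per^\pm$, only the values on $2\mathbb Z$ matter, and $P,Q$ may be any $\pi$-periodic distributions. The operators are defined in Sections 2 and 6.

We say that a perturbation of a free operator has **property (R)** if it has compact resolvent and the following holds for every small $\delta>0$.

* All but finitely many of its eigenvalues lie in the $\delta$-discs around the free eigenvalues $\mu$.
* The Riesz projections $P_\mu$ of these discs and the free projections $P^0_\mu$ satisfy $\|P_\mu-P_\mu^0\|\to0$ as $|\mu|\to\infty$. In particular, their ranks eventually agree.
* For large $N$ and every $f$, we have $f=S_Nf+\sum_{|\mu|>N}P_\mu f$ with unconditional convergence. Here $S_N$ is the finite rank Riesz projection of the remaining spectrum.

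For strictly regular conditions, (R) gives a Riesz basis of root functions.

### Previous results

Djakov and Mityagin [DM1] proved (R) and the Bari–Markus estimate $\sum\|P_\mu-P_\mu^0\|^2<\infty$ for $v\in L^2$ with $Per^\pm$ or Dirichlet conditions. They extended this to all regular conditions in [DM2].

Savchuk and Shkalikov [SS] and Lunyov and Malamud [LM1] obtained the basis property for $v\in L^1$; see also [SSa]. For $v\in L^s$, $1<s\le2$, deviations of eigenfunctions are estimated in $\ell^{s'}$ in [SS, LM2].

To my knowledge, the only basis theorem for distributional potentials is that of Mityagin and Siegl [MS] (August 2026). It treats Dirichlet conditions and Fourier coefficients $O(|m|^{-\alpha})$, $\alpha>0$. They suggest, without proof, that coefficients in $\ell^r$, $r<\infty$, should suffice.

### New results

We use the convention $e^{-a/0}=0$.

**Theorem 1 (sharp threshold).**

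(i) For $Per^\pm$, property (R) holds if
$$\sum_{m\in2\mathbb Z}\left(e^{-a/|p(m)|}+e^{-a/|q(m)|}\right)<\infty\quad\text{for some }0<a<\tfrac12 .$$
In particular, it holds if
$$\limsup_{|m|\to\infty}\ \max(|p(m)|,|q(m)|)\log|m|<\tfrac12 .$$

(ii) There are $P,Q$, locally bounded on $(0,\pi)$, with
$$\limsup_{\xi\in\mathbb R,\ |\xi|\to\infty}\max(|p(\xi)|,|q(\xi)|)\log|\xi|\le\tfrac12,$$
such that for every $\mu\in\mathbb C$
$$\inf\{\|(\mathcal L-\mu)u\|:\ u\in C_c^\infty(0,\pi),\ \|u\|=1\}=0 .$$
Hence every operator that acts as $\mathcal L$ on $C_c^\infty(0,\pi)$ has spectrum $\mathbb C$.

**Theorem 2 (all regular conditions).** For any regular boundary conditions, (R) holds in each of the following cases:

(i) $|p(\xi)|+|q(\xi)|=o(1/\log|\xi|)$ on $\mathbb R$;

(ii) $v=v_1+v_2$, where $v_1\in L^1$ and the Fourier transform of $v_2$ is in $L^r(\mathbb R)$ for some $r<\infty$.

By Theorem 1(ii), the $o$ in (i) cannot be replaced by $O$. Part (ii) contains the $L^1$ theorem, the basis theorem of [MS], and the extension suggested there.

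**Theorem 3 (two-sided Bari–Markus theorem).** Consider $Per^\pm$, and suppose $p,q\in\ell^s(2\mathbb Z)$ for some $s<\infty$. Then for every $1<r<\infty$,
$$\sum_{|\mu|>N}\|P_\mu-P_\mu^0\|^r<\infty\iff p,q\in\ell^r(2\mathbb Z).$$
For any regular conditions and $v\in L^{1+\varepsilon}$, the Bari–Markus estimate holds if and only if $v\in L^2$.

The main tool is Theorem 4(i) below. It shows that the uniform resolvent bounds used to define the operator already force unconditional convergence.

## 2. Reduction to a Hankel perturbation

Write $\ell^2=\ell^2(\mathbb Z;\mathbb C^d)$ and $\langle k\rangle=1+|k|$, and let $|\cdot|$ be the operator norm on $d\times d$ matrices. For a matrix sequence $W$, put
$$(Du)(k)=ku(k),\qquad (Vu)(k)=\sum_mW(k+m)u(m).$$
Let $B$ be a constant matrix, acting coordinatewise, whose eigenvalues have real parts in $[0,1)$. We study
$$L=D+B+V,\qquad L^0=D+B .$$
Let $h^{\pm1/2}$ be the spaces with norms $\|\langle k\rangle^{\pm1/2}u\|_2$. Except in Section 6, the domain of $L$ is $\{u\in h^{1/2}:(D+V)u\in\ell^2\}$.

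As in [DM1], for nonreal $\lambda$ set
$$K_\lambda=(\lambda-D)^{-1/2},\qquad T_\lambda=K_\lambda VK_\lambda,\qquad G^0(\lambda)=K_\lambda^2 .$$
Also put
$$\rho(j)^2=\sum_l\frac{|W(j+l)|^2}{\langle l\rangle}.$$

**Theorem 4.**

(i) Suppose there are $M,\tau_0$ such that
$$\|T_\lambda\|+\|(1-T_\lambda)^{-1}\|\le M\qquad(\operatorname{Re}\lambda\in\mathbb Z,\ |\operatorname{Im}\lambda|\ge\tau_0).\tag{F}$$
Then $L$ has compact resolvent and its spectrum lies in a horizontal strip. There are $t_n\in(n,n+1)$ such that the Riesz projections $\Pi_n$ of the strips $t_n<\operatorname{Re}z<t_{n+1}$ have bounded ranks, and $f=\sum\Pi_nf$ unconditionally for all $f$. If also $\rho(j)\to0$ as $|j|\to\infty$, then (R) holds.

(ii) If $\sum_je^{-a/|W(j)|}<\infty$ for some $0<a<1/4$, then (F) holds and $\rho(j)\to0$.

(iii) If $W=\widehat w+W_2$ with $w\in L^1(\mathbb T)$ and $W_2\in\ell^r$, $r<\infty$, then (R) holds for the operator defined in Section 6.

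(iv) Let $W\in\ell^s$ for some $s<\infty$, and let $1<r<\infty$. Then $(\|P_\mu-P^0_\mu\|)\in\ell^r$ if and only if $W\in\ell^r$.

### Deduction of Theorems 1(i), 2 and 3

We use a Fourier representation of the kind introduced in [DM2]. Put $z(x)=(y_1(x),y_2(\pi-x))$. Then $\mathcal L$ becomes
$$iz'(x)+\tilde v(x)z(\pi-x),\qquad \tilde v(x)=\begin{pmatrix}0&P(x)\\Q(\pi-x)&0\end{pmatrix}.$$
Regular boundary conditions are exactly those of the form $z(0)=Ez(\pi)$ with $E$ invertible. Write $E=e^{2\pi iB}$ with $B$ as above. The expansion
$$z(x)=\sum_ke^{-2i(k+B)x}u(k)$$
identifies $L^2$ isomorphically with $\ell^2(\mathbb Z;\mathbb C^2)$. It turns $\mathcal L$ into $2(D+B+V)$, where
$$W(j)=\frac1{2\pi}\int_0^\pi e^{2ijx}e^{2iBx}\,\tilde v(x)\,e^{2iB(x-\pi)}dx.\tag{1}$$
For distributional $v$, this is our definition of the operator.

For $Per^+$ we have $B=0$ and
$$W(j)=\frac12\begin{pmatrix}0&p(-2j)\\q(2j)&0\end{pmatrix}.$$
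For $Per^-$ we have $B=\frac12$, and $W(j)$ is replaced by $-W(j+1)$. So Theorem 1(i) follows from Theorem 4(i),(ii).

In general, the entries of (1) are sums of values of Fourier transforms of $\chi P$ and $\chi Q$, for fixed functions $\chi\in C_c^\infty(\mathbb R)$. These transforms are convolutions of $p,q$ with Schwartz functions. Thus decay $o(1/\log|\xi|)$ passes to $W$, and $p,q\in L^r$ gives $W\in\ell^r$. Theorem 2 follows from Theorem 4(i)–(iii).

Theorem 3 follows from Theorem 4(iv), formula (1), and the Hausdorff–Young and Parseval theorems.

**Comparison with [MS].** Suppose a Fourier series has coefficients in $\ell^r(2\mathbb Z)$, $1<r<\infty$. By the Plancherel–Pólya theorem, the Fourier transforms of its partial sums, cut off to $[0,\pi]$, converge in $L^r(\mathbb R)$. So it defines a potential as in Theorem 2(ii). For Dirichlet conditions this gives the matrix elements used in [MS], and formula (5) below is their formula for the resolvent.

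## 3. A resolvent criterion

Let $U$ be the shift $(Uu)(k)=u(k-1)$. Condition (b) below is a discrete form of the square-integrability conditions on resolvents familiar from semigroup theory. For the link between groups and Riesz bases, compare [Z].

**Lemma 5.** Let $H$ be closed and densely defined in $\ell^2$, with compact resolvent $G(\lambda)=(\lambda-H)^{-1}$, and let $L=H+B$. Fix $\tau\ge2|B|+2$ and put $\lambda_n=n+i\tau$. Assume:

(a) $\|G(n+iy)\|\le(2|B|+2)^{-1}$ for $n\in\mathbb Z$ and $|y|\ge\tau$;

(b) $\sum_n\left(\|G(\lambda_n)f\|^2+\|G(\lambda_n)^*f\|^2\right)\le C\|f\|^2$;

(c) the operators $G_n=U^{-n}G(\lambda_n)U^n$ form a norm-precompact set.

Then $L$ has the decomposition $\sum\Pi_n$ described in Theorem 4(i). Property (R) holds if (c) is strengthened to

(d) $\|G(\lambda_n)-G^0(\lambda_n)\|\to0$ as $|n|\to\infty$.

*Proof.* Let $R(z)=(z-L)^{-1}$. By (a) and a Neumann series, $\|R(z)\|\le1$ for $|\operatorname{Im}z|\ge\tau$. With $C_\zeta=\zeta-i\tau-B$, we have
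$$R(n+\zeta)=(1+G(\lambda_n)C_\zeta)^{-1}G(\lambda_n)\tag{2}$$
whenever the inverse on the right exists.

*Step 1: separating lines.* Let $G$ belong to the closure of $\{G_n\}$. Then $G$ is compact, and $1+GC_\zeta$ is invertible at $\zeta=i\tau$. By the analytic Fredholm theorem, it is invertible on some segment $t+i[-\tau,\tau]$ with $0<t<1$. The inverses on this segment remain uniformly bounded when $G$ varies in a small neighbourhood. A finite covering and (2) give $t_n\in(n,n+1)$ with
$$\sup_n\ \sup_{\operatorname{Re}z=t_n}\|R(z)\|<\infty .$$

*Step 2: unconditional bounds.* Let $\Gamma_n$ be the rectangle with vertices $t_n\pm i\tau$ and $t_{n+1}\pm i\tau$. The functional calculus gives
$$\Pi_n=R(\lambda_n)\left[\frac1{2\pi i}\oint_{\Gamma_n}(\lambda_n-z)^2R(z)\,dz\right]R(\lambda_n).$$
The bracket is bounded uniformly in $n$. Also
$$R(\lambda_n)=G(\lambda_n)(1-BG(\lambda_n))^{-1}=(1-G(\lambda_n)B)^{-1}G(\lambda_n).$$
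Hence $\Pi_n=G(\lambda_n)X_nG(\lambda_n)$ with $\sup\|X_n\|<\infty$. By (b) and Cauchy–Schwarz,
$$\sum_n|\langle\Pi_nf,g\rangle|\le C\|f\|\|g\|.\tag{3}$$
By (c), the projections $U^{-n}\Pi_nU^n$ form a precompact set. Projections at distance less than $1$ have equal rank, so the ranks are bounded.

*Step 3: completeness.* For $f$ in the dense set $\operatorname{Dom}L^2$,
$$R(z)f=z^{-1}f+z^{-2}Lf+z^{-2}R(z)L^2f .$$
Integrate over the rectangle with vertices $t_{-N}\pm iN$ and $t_N\pm iN$. This gives $\sum_{-N\le n<N}\Pi_nf=f+O(1/N)$. So the ranges of the mutually disjoint projections $\Pi_n$ span a dense subspace. By (3), all finite sums of distinct $\Pi_n$ are uniformly bounded. Therefore $f=\sum\Pi_nf$ in every order, for every $f$.

*Step 4: property (R).* Assume (d), and let $R^0(z)=(z-L^0)^{-1}$. Choose $t<0$ such that the strip $t<\operatorname{Re}\zeta<t+1$ contains $\operatorname{Sp}B$. Its closure contains no other point of $\operatorname{Sp}L^0$. Let $\Omega$ be the rectangle $[t,t+1]+i[-\tau,\tau]$ with the open $\delta$-discs around $\operatorname{Sp}B$ removed.

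The operators $1+G^0(\lambda_n)C_\zeta$ have uniformly bounded inverses for $\zeta\in\Omega$ and $n\in\mathbb Z$. By (d), so do the operators $1+G(\lambda_n)C_\zeta$ for large $|n|$. Writing $G=G(\lambda_n)$ and $G^0=G^0(\lambda_n)$, we get from (2)
$$R(n+\zeta)-R^0(n+\zeta)=(1+GC_\zeta)^{-1}(G-G^0)(1+C_\zeta G^0)^{-1}.\tag{4}$$
This tends to $0$ uniformly on $\Omega$. The localization of the spectrum and $\|P_\mu-P_\mu^0\|\to0$ follow. Now repeat Step 2 with the $\delta$-circles as contours, and Step 3 with the lines $\operatorname{Re}z=n+t$. ∎

## 4. Proof of Theorem 4(i)

We use two published theorems.

**Lacey–Thiele theorem** [LT]. For Schwartz functions $g,F$, the bilinear Hilbert transform
$$\mathcal H(g,F)(x)=\mathrm{p.v.}\!\int g(x-s)F(x-2s)\frac{ds}s=\mathrm{p.v.}\!\int g\Big(\frac{x+y}2\Big)\frac{F(y)}{x-y}\,dy$$
satisfies $\|\mathcal H(g,F)\|_2\le C\|g\|_\infty\|F\|_2$.

**Little Grothendieck theorem** [Pi, §5]. If $S$ is a linear map from a finite-dimensional $\ell^\infty$ space to a Hilbert space, then for all finite families $(w_k)$,
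$$\sum_k\|Sw_k\|^2\le2\|S\|^2\max_j\sum_k|w_k(j)|^2 .$$

The first theorem was applied to truncations of Hankel matrices by Bonami and Bruna [BB]. Combining the two gives our key estimate.

**Lemma 6.** For fixed real $\tau\neq0$ and $\lambda_n=n+i\tau$,
$$\sum_n\|K_{\lambda_n}VG^0(\lambda_n)f\|^2\le C_{\tau,d}\,\sup_j\rho(j)^2\,\|f\|^2 .$$

*Proof.* For finitely supported scalar sequences $w,f$, put
$$\mathcal B(w,f)(n)=\sum_m\frac{w(n+m)f(m)}{n+i\tau-m}.$$
We first show that $\|\mathcal B(w,f)\|_2\le C_\tau\|w\|_\infty\|f\|_2$.

Take $\phi\in C_c^\infty(-\frac18,\frac18)$ with integral $1$. Take $\psi\in C_c^\infty(-\frac12,\frac12)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac14,\frac14]$. Set
$$g(x)=\sum_jw(j)\psi(2x-j),\qquad F(y)=\sum_mf(m)\phi(y-m).$$
Then
$$\int\mathcal H(g,F)(x)\phi(x-n)\,dx=\sum_mw(n+m)f(m)c(n-m),$$
where
$$c(l)=\int\phi(x)\ \mathrm{p.v.}\!\int\frac{\phi(y)}{l+x-y}\,dy\,dx=\frac1l+O(l^{-2})\qquad(|l|\to\infty).$$
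By Lacey–Thiele, the left side has $\ell^2$ norm in $n$ at most $C\|w\|_\infty\|f\|_2$. The sequence $c(l)-(l+i\tau)^{-1}$ is summable, so the bound for $\mathcal B$ follows.

To prove the lemma, we may treat each matrix entry separately. So assume that $W$ is scalar and $f$ is finitely supported. Put $w_k(j)=(i\tau-k)^{-1/2}W(j+k)$. Then
$$\big(K_{\lambda_n}VG^0(\lambda_n)f\big)(n+k)=\mathcal B(w_k,f)(n),\qquad \sum_k|w_k(j)|^2\le C_\tau\rho(j)^2 .$$
The map $Sw=(\mathcal B(w,f)(n))_{|n|\le N}$ depends on finitely many coordinates of $w$, and $\|S\|\le C_\tau\|f\|$. Apply the little Grothendieck theorem to $(w_k)_{|k|\le N}$ and let $N\to\infty$. General $f$ follows by density. ∎

Now assume (F). Then $V:h^{1/2}\to h^{-1/2}$ is bounded. For $\lambda$ as in (F), the operator $\lambda-D-V=K_\lambda^{-1}(1-T_\lambda)K_\lambda^{-1}$ is an isomorphism between these spaces. So $H=D+V$ has the resolvent
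$$G(\lambda)=K_\lambda(1-T_\lambda)^{-1}K_\lambda .\tag{5}$$
This operator is compact, has dense range, and has norm at most $M/|\operatorname{Im}\lambda|$. Fix $\tau$ so large that (a) of Lemma 5 holds.

Condition (c) holds because $G_n=K_{i\tau}Y_nK_{i\tau}$, with $K_{i\tau}$ compact and $\|Y_n\|\le M$.

The columns of $T_{\lambda_n}$ with indices $n$ and $n+1$ have uniformly bounded norms. This bounds $\rho(2n)$ and $\rho(2n+1)$, so $\sup\rho<\infty$. Omitting $\lambda_n$ from the notation, we have
$$G=G^0+K(1-T)^{-1}\,KVG^0 .$$
Clearly $\sum_n\|G^0(\lambda_n)f\|^2\le C\|f\|^2$, so Lemma 6 gives the bound for $G$ in (b). The adjoint has the same form, with $W(j)^*$ and $-\tau$ in place of $W(j)$ and $\tau$. This proves (b).

Finally, put
$$\sigma(j)^2=\sum_l|W(j+l)|^2\langle l\rangle^{-2}\le\rho(j)^2 .$$
We use the convolution bounds $\langle\cdot\rangle^{-\alpha}*\langle\cdot\rangle^{-2}\le C\langle\cdot\rangle^{-\alpha}$ for $\alpha=1,2$. At $\lambda=\lambda_n$ they give
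$$\|KTK\|_{HS}\le C\sigma(2n),\qquad \|KT\|_{HS}+\|TK\|_{HS}\le C\rho(2n).$$
Since $G-G^0=KTK+KT(1-T)^{-1}TK$, it follows that
$$G-G^0=G^0VG^0+O(\rho(2n)^2),\qquad\|G^0VG^0\|\le C\sigma(2n).\tag{6}$$
Thus $\rho\to0$ implies (d), and Lemma 5 completes the proof. ∎

## 5. Proof of Theorem 4(ii)

To reach the constant $1/4$, we factor $1-T_\lambda$ approximately instead of estimating the norm of $T_\lambda$.

Let $\Sigma=\sum_je^{-a/|W(j)|}<\infty$. In particular, $W(j)\to0$. Fix $b\in(a,\frac14)$ and put $\theta=a/b<1$. Let $\lambda=n+i\tau$ with $t=|\tau|$ large, and put $\omega_k=(t^2+k^2)^{1/2}$. After the indices are translated by $n$, the entries of $T_\lambda$ are
$$(i\tau-k)^{-1/2}\,W(2n+k+m)\,(i\tau-m)^{-1/2}.$$
All estimates below are uniform in $n$.

**Step 1: exceptional coefficients.** Let
$$\mathcal E=\{j:\ |W(2n+j)|>b/\log\omega_j\}.$$
For $j\in\mathcal E$ we have $\omega_j^{-\theta}<e^{-a/|W(2n+j)|}$. Hence $\sum_{\mathcal E}\omega_j^{-\theta}\le\Sigma$.

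If $k+m=j$, then $\max(\omega_k,\omega_m)\ge\omega_j/2$. Therefore
$$\sum_{k+m=j}\frac1{\omega_k\omega_m}\le C\omega_j^{-\theta}\sum_k\omega_k^{\theta-2}\le C\omega_j^{-\theta}t^{\theta-1}.\tag{7}$$
So the part $T''$ of $T_\lambda$ with $k+m\in\mathcal E$ satisfies $\|T''\|_{HS}^2\le C\|W\|_\infty^2\Sigma\,t^{\theta-1}$.

The remaining part $T'$ is built from the sequence $W'(j)=W(2n+j)\mathbf 1_{j\notin\mathcal E}$, which satisfies
$$|W'(j)|\le b/\log\omega_j\quad\text{for all }j .$$

**Step 2: dyadic splitting.** Put
$$I_0=\{|k|<t/2\},\qquad I_r=\{2^{r-2}t\le|k|<2^{r-1}t\}\quad(r\ge1).$$
For all $r\ge0$,
$$\sum_{k\in I_r}\omega_k^{-1}\le c_t:=2\log2+4/t .$$
Let $T'_{rs}$ be the block with rows in $I_r$ and columns in $I_s$. By Cauchy–Schwarz,
$$\|T'_{rs}\|\le c_t\max_{k\in I_r,\,m\in I_s}|W'(k+m)| .$$
Write $T'=X+Y+Z$, where $X$, $Y$ and $Z$ contain the blocks with $r\ge s+2$, $s\ge r+2$ and $|r-s|\le1$, respectively. Then $\|Z\|\le3bc_t/\log t$.

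If $k\in I_r$, $m\in I_s$ and $r\ge s+2$, then $k+m$ lies in
$$\tilde I_r=\{2^{r-3}t\le|j|<2^rt\}.$$
Put $\nu=\log_2t-3$, and assume $\nu\ge2$. On $\tilde I_r$,
$$|W'(j)|\le\frac b{(r+\nu)\log2}.\tag{8}$$
By Hardy's inequality, the Cesàro matrix $\big((r+1)^{-1}\mathbf 1_{s\le r}\big)_{r,s\ge0}$ has norm $2$. Hence, for large $t$,
$$\|X\|,\|Y\|\le\frac{2bc_t}{\log2}=4b+O(1/t)\le\beta<1,\tag{9}$$
with $\beta$ independent of $t$.

**Step 3: the product $XY$ is small.** Its entry at $(k,m)\in I_r\times I_s$ vanishes unless $r,s\ge2$. In that case it equals
$$(i\tau-k)^{-1/2}(i\tau-m)^{-1/2}\sum_{|l|<2^{\min(r,s)-3}t}\frac{F(k+l,m+l)}{i\tau-l},$$
where $F(j,j')=W'(j)W'(j')\mathbf 1_{\tilde I_r}(j)\mathbf 1_{\tilde I_s}(j')$.

The sums $\sum_{|l|<\Lambda}e^{il\xi}/(i\tau-l)$ are bounded uniformly in $\Lambda$, $\xi$ and $t\ge1$. Indeed, the sequence $(i\tau-l)^{-1}+l^{-1}\mathbf 1_{|l|>t}$ has uniformly bounded $\ell^1$ norm, and the partial sums of $\sum l^{-1}\sin l\xi$ are uniformly bounded.

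So Plancherel's theorem on $\mathbb Z^2$ and (8) give
$$\|(XY)_{rs}\|_{HS}^2\le\frac C{2^{r+s}t^2}\sum_{j,j'}|F(j,j')|^2\le\frac C{(r+\nu)^2(s+\nu)^2}.$$
Summing over $r$ and $s$, we get $\|XY\|\le C/\nu$.

**Step 4: conclusion.** We have
$$1-T_\lambda=(1-X)(1-Y)-(XY+Z+T'').$$
By (9), the product has an inverse of norm at most $(1-\beta)^{-2}$. The last bracket tends to $0$ in norm as $t\to\infty$. This proves (F).

The splitting of Step 1 applies to every translate of $W$. It gives
$$\sup_j\sum_l\frac{|W(j+l)|^2}{\omega_l}\le\sum_l\frac{b^2}{\omega_l\log^2\omega_l}+\|W\|_\infty^2\Sigma\,t^{\theta-1}\longrightarrow0\qquad(t\to\infty).$$
For $|l|\ge t$ we have $\omega_l\le2\langle l\rangle$. So the tails of the series defining $\rho(j)^2$ are small uniformly in $j$. Since $W(j)\to0$, we conclude that $\rho(j)\to0$. ∎

**Remark.** By (7), we have $\|T_\lambda\|_{HS}\to0$ as $t\to\infty$ whenever $\sup_j\sum_l|W(j+l)|^2\langle l\rangle^{-\theta}<\infty$ for some $0<\theta<1$. So Theorem 4(i) also covers some non-decaying sequences, such as any bounded $W$ supported on the powers of $2$.

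## 6. Proof of Theorem 4(iii)

An $L^1$ potential need not be form-bounded, so we use a different space. We may assume $r\ge2$. Define $s\in(1,2)$ by $1/s=1-1/(2r)$.

Write $\check u(x)=\sum u(k)e^{ikx}$. Let $\mathcal X$ be the Banach space of all $u\in\ell^s$ with $\check u$ continuous, with norm $\|u\|_s+\|\check u\|_\infty$. Then $\ell^1\subset\mathcal X\subset\ell^2$.

On $\mathcal X$ put $V=V_1+V_2$. Here $V_1u$ is the sequence of Fourier coefficients of $w(x)\check u(-x)$, and $V_2$ is the Hankel matrix of $W_2$. By Young's inequality, $V_2$ maps $\ell^s$ to $\ell^{2r}$. Let
$$H=D+V,\qquad\operatorname{Dom}H=\{u\in\mathcal X:(D+V)u\in\ell^2\},\qquad L=H+B .$$
If $W_2=0$, this is the classical operator on absolutely continuous functions.

**The resolvent.** Let $\lambda=n+i\tau$ with $t=|\tau|\ge1$, and let $\omega_k$ be as in Section 5. The operator $G^0(\lambda)$ maps $\ell^{2r}\to\ell^1$ and $\ell^\infty\to\ell^s$, in both cases with norm at most $\|1/\omega\|_s$. This norm tends to $0$ as $t\to\infty$.

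On functions, $G^0(\lambda)$ is convolution with a constant multiple of $e^{i\lambda x}/(1-e^{2\pi i\lambda})$, $0<x<2\pi$. This kernel is bounded by $Ce^{-t\operatorname{dist}(x,2\pi\mathbb Z)}$. It follows that
$$\|G^0(\lambda)V\|_{\mathcal X\to\mathcal X}\le C(\|w\|_1+\|W_2\|_r).\tag{10}$$
By absolute continuity of $\int|w|$, the left side also tends to $0$ as $t\to\infty$, uniformly in $n$.

For large $t$, the resolvent of $H$ is therefore
$$G(\lambda)=\sum_{k\ge0}(G^0V)^kG^0 .\tag{11}$$
The map $G^0:\ell^2\to\ell^1$ is compact and has norm $O(t^{-1/2})$. So $G(\lambda)$ is compact and (a) holds for large $\tau$.

By (10), each term of (11) depends continuously on $(w,W_2)$. Approximating by finitely supported $W$ shows that $G(\lambda)^*$ is the resolvent at $\bar\lambda$ for the sequence $W(j)^*$. In particular, $G(\lambda)^*$ is injective, so $H$ is densely defined.

Approximation by Fejér means also shows that $H$ does not depend on the splitting of $W$. When $w=0$, (11) is the Neumann expansion of (5), so our two definitions agree.

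**Conditions (d) and (b).** Fix a large $\tau$. At $\lambda=\lambda_n$,
$$\|(G-G^0)f\|_2\le2\|G^0VG^0f\|_{\mathcal X}.$$
For finitely supported $W$, we have $\|G^0VG^0\|_{\ell^2\to\mathcal X}\to0$ as $|n|\to\infty$. By (10) and density, this holds in general. This proves (d).

For $V_1$ we have
$$\|G^0V_1G^0f\|_{\mathcal X}\le C\int_{\mathbb T}|w(x)|\,\Big|\sum_m\frac{f(m)e^{-imx}}{n+i\tau-m}\Big|\,dx .$$
By the inequalities of Minkowski and Hilbert, the $\ell^2$ norm in $n$ is at most $C\|w\|_1\|f\|$.

For $V_2$, put $g(j)=\sum_l|W_2(j+l)|/\langle l\rangle$, so that $g\in\ell^{2r}$. Then
$$\|G^0V_2G^0f\|_1\le C\sum_m\frac{g(n+m)}{\langle n-m\rangle}|f(m)| .$$
By Hölder's inequality, this matrix has bounded row and column sums. So it is bounded on $\ell^2$. The same estimates apply to the adjoint. This proves (b), and Lemma 5 gives (R). ∎

## 7. Proof of Theorem 4(iv)

A sequence in $\ell^s$ satisfies the hypothesis of (ii), so (4) and (6) are available. By Young's inequality,
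$$W\in\ell^s\ \Longrightarrow\ \rho^2\in\ell^u\quad\text{for every }u>\max(1,s/2).\tag{12}$$

**Sufficiency.** Suppose $W\in\ell^r$. By (4) and (6), for $\mu\in n+\operatorname{Sp}B$,
$$\|P_\mu-P_\mu^0\|\le C\big(\sigma(2n)+\rho(2n)^2\big).$$
By (12), $\rho^2\in\ell^r$. Also $\sigma\in\ell^r$: for $r\ge2$ use Young's inequality, and for $1<r<2$ use $\sigma^r\le|W|^r*\langle\cdot\rangle^{-r}$.

**Necessity.** Put $\delta_n=\sum_{\mu\in n+\operatorname{Sp}B}\|P_\mu-P_\mu^0\|$, and suppose $(\delta_n)\in\ell^r$. Let $\gamma_n$ be the union of the $\delta$-circles around $n+\operatorname{Sp}B$. By (4) and (6), uniformly on $\gamma_n$,
$$R-R^0=R^0VR^0+O(\rho(2n)^2).$$
So the operator $\frac1{2\pi i}\oint_{\gamma_n}R^0VR^0\,dz$ has norm at most $\delta_n+C\rho(2n)^2$. For $k\ne n$, its $(k,n)$ entry is
$$X=\frac1{2\pi i}\oint_{\gamma_n}(z-k-B)^{-1}W(k+n)(z-n-B)^{-1}dz .$$
Cauchy's formula gives $X(n+B)-(k+B)X=W(k+n)$. Taking $k=n+1$ and $k=n+2$, we obtain, for large $|n|$,
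$$|W(2n+1)|+|W(2n+2)|\le C\big(\delta_n+\rho(2n)^2\big).$$
By (12), $W\in\ell^s$ now implies $W\in\ell^{\max(r,\,2s/3)}$. Finitely many iterations give $W\in\ell^r$. ∎

## 8. Proof of Theorem 1(ii)

In this section $\widehat f(\xi)=\int f(x)e^{-i\xi x}dx$. Put
$$\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad e_\pm=\frac1{\sqrt2}\begin{pmatrix}1\\\pm1\end{pmatrix}.$$
Then $\sigma_1e_\pm=\pm e_\pm$ and $Je_\pm=\pm e_\mp$. If $A$ is off-diagonal and $v=-i\sigma_3A$, then $\mathcal Ly=i\sigma_3(y'-Ay)$.

We first construct thin "walls", across which an approximate solution passes from $0$ to $e_-$.

**Lemma 7.** For every $\eta\in(0,1)$ there are an off-diagonal matrix function $A$ of bounded variation, supported in $[-\eta,\eta]$, and a Lipschitz function $u$, such that:

1. each entry $\alpha$ of $A$ satisfies $|\widehat\alpha(\xi)|\le\eta$ on $\mathbb R$, and $|\widehat\alpha(\xi)|\log|\xi|\le\frac\pi2+\eta$ for $|\xi|\ge1$;
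2. $u=0$ for $x\le-\eta$, and $u=e_-$ for $x\ge\eta$;
3. $\|u'-Au\|_2\le\eta$ and $\|u\|_{L^2(-\eta,\eta)}\le2\sqrt\eta$.

*Proof.* Fix $\gamma\in(\frac12,1)$ with $\pi\gamma<\frac\pi2+\frac\eta2$. Let $1\le s<S$ with $e^{-s}\le\eta/2$. Put
$$\psi(x)=(1-|x|)_+,\qquad\kappa=e^{-2S},\qquad\varepsilon=\frac1{sS},$$
$$\varphi_0(x)=\gamma\int_s^S\psi(e^tx)\frac{dt}t,\qquad\varphi(x)=\varphi_0(\max(|x|,\kappa)),$$
$$A=\varphi'\sigma_1+\frac\varepsilon{2\kappa}\mathbf 1_{[-\kappa,\kappa]}J .$$
The function $\varphi'$ is bounded and piecewise monotone, so $A$ has bounded variation.

*Fourier estimates.* Let $k(y)=e^y\widehat\psi(e^y)$. Since $\widehat\psi(\xi)=4\xi^{-2}\sin^2(\xi/2)$, we have $0\le k(y)\le4e^{-|y|}$ and $\int k=\pi$. Moreover,
$$|\widehat{\varphi_0'}(\xi)|=\gamma\int_s^Sk(\log|\xi|-t)\frac{dt}t .$$
For $t\ge s$ we have $(\log|\xi|)/t\le1+|\log|\xi|-t|/s$. Hence
$$|\widehat{\varphi_0'}(\xi)|\le\pi/s,\qquad|\widehat{\varphi_0'}(\xi)|\log|\xi|\le\pi\gamma+C/s .$$

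On $[-\kappa,\kappa]$ we have $\varphi_0'=-c\operatorname{sign}x$, with $0\le c\le e^S$. So each off-diagonal entry of $A$ differs from $\varphi_0'$ by
$$\Big(c\operatorname{sign}x\pm\frac\varepsilon{2\kappa}\Big)\mathbf 1_{[-\kappa,\kappa]} .$$
The Fourier transform of this difference is at most $C(e^{-S}+\varepsilon)\min(1,1/(\kappa|\xi|))$. Even after multiplication by $1+\log^+|\xi|$, it is at most $CS(e^{-S}+\varepsilon)\le C/s$.

Fix $s$ so large that property 1 holds for all $S>s$.

*The solution.* Let $h=\varphi(0)$, so that $h\ge\gamma\log(S/s)-1$. Put $\Lambda=e^{2h}\sin\varepsilon$. Since $\gamma>\frac12$,
$$\Lambda\ge c_sS^{2\gamma-1}\to\infty\qquad(S\to\infty).$$
The equation $y'=Ay$ has the continuous solution
$$y(x)=\begin{cases}\Lambda^{-1}e^{\varphi}e_+,&x\le-\kappa,\\[2pt] \Lambda^{-1}e^h(\cos\vartheta\;e_++\sin\vartheta\;e_-),\quad\vartheta=\dfrac{\varepsilon(x+\kappa)}{2\kappa},&|x|\le\kappa,\\[6pt] \Lambda^{-1}(\cos\varepsilon)\,e^\varphi e_++e^{-\varphi}e_-,&x\ge\kappa.\end{cases}$$
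We have $|y|\le1+\Lambda^{-1}e^\varphi$. Also $e^{\varphi(x)}\le\max(1,\log(1/|x|))$, so $e^\varphi$ is bounded in $L^2(-1,1)$ independently of $S$.

For $|x|\ge\eta/2$ we have $A=0$, and the $e_+$ component of $y$ is a constant of size at most $1/\Lambda$ on each side. Define $u$ by multiplying the $e_+$ component of $y$ by a fixed cutoff in $C_c^\infty(-\eta,\eta)$ that equals $1$ on $[-\eta/2,\eta/2]$. Then property 2 holds, and
$$\|u'-Au\|_2\le C_\eta/\Lambda,\qquad\|u\|_{L^2(-\eta,\eta)}\le\sqrt{2\eta}+C/\Lambda .$$
Taking $S$ large gives property 3. ∎

Replacing $A(x),u(x)$ by $-A(-x),u(-x)$ gives a reflected wall, across which $u$ passes from $e_-$ to $0$.

**The potential.** Let $(\mu_j)_{j\ge1}$ be dense in $\mathbb C$. Take intervals $I_j=[2^{-j},2^{-j}+l_j]$ with $0<l_j\le2^{-j-2}$ and $\sum|\mu_j|l_j^{1/2}<\infty$. Put
$$v_0=-\sum_j\mu_j\mathbf 1_{I_j}\sigma_1 .$$
Then $\widehat{v_0}(\xi)=O(|\xi|^{-1/2})$.

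Place a translated wall $A_{2j-1}$ immediately to the left of $I_j$, and a reflected wall $A_{2j}$ immediately to its right. Let $\eta_k$ be the parameter of $A_k$. For $|\xi|\ge1$, let $g_k(\xi)$ be $\log|\xi|$ times the largest modulus of an entry of $\widehat{A_k}(\xi)$. Since $A_k$ has bounded variation, $g_k(\xi)\to0$ as $|\xi|\to\infty$.

Starting with $R_0=1$, choose $\eta_1,R_1,\eta_2,R_2,\dots$ in turn, so that:

* for $k\in\{2j-1,2j\}$, we have $\eta_k\le2^{-j-4}$ and $(1+|\mu_j|)\sqrt{\eta_k}\le l_j^{1/2}/j$;
* $\eta_k(1+\log R_{k-1})\le2^{-k}$;
* $R_k\ge R_{k-1}+1$, and $g_k(\xi)\le2^{-k}$ for $|\xi|\ge R_k$.

The intervals $I_j$, enlarged by their walls, are disjoint and accumulate only at $0$. Define
$$v=v_0-i\sigma_3\sum_kA_k .$$
The series of Fourier transforms converges uniformly. So $v$ is a distribution supported in $[0,\pi]$, and it is locally bounded on $(0,\pi)$.

If $R_{k-1}\le|\xi|<R_k$, then $g_l(\xi)\le2^{-l}$ for all $l\ne k$. Therefore
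$$\sum_lg_l(\xi)\le\frac\pi2+\eta_k+\sum_l\min(g_l(\xi),2^{-l}).$$
The last sum tends to $0$ as $|\xi|\to\infty$, by dominated convergence. Dividing by $\pi$ gives the required bound on $p$ and $q$.

**The approximate eigenfunctions.** Let $u_j$ equal $e_-$ on $I_j$, the corresponding functions from Lemma 7 on the two adjacent walls, and $0$ elsewhere. It is Lipschitz and compactly supported in $(0,\pi)$, and $\|u_j\|\ge l_j^{1/2}$.

On $I_j$ we have $\mathcal Lu_j=-\mu_j\sigma_1e_-=\mu_ju_j$. So property 3 gives
$$\|(\mathcal L-\mu_j)u_j\|\le\sum_{k=2j-1}^{2j}\big(\eta_k+2|\mu_j|\sqrt{\eta_k}\big)\le\frac4j\|u_j\| .$$
Every $\mu\in\mathbb C$ is the limit of a subsequence of $(\mu_j)$. Since $v$ is locally bounded, approximation in $H^1$ lets us replace $u_j$ by functions in $C_c^\infty(0,\pi)$. This proves Theorem 1(ii). ∎

## References

[BB] A. Bonami, J. Bruna, *On truncations of Hankel and Toeplitz operators*, Publ. Mat. 43 (1999).

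[DM1] P. Djakov, B. Mityagin, *Bari–Markus property for Riesz projections of 1D periodic Dirac operators*, Math. Nachr. 283 (2010); arXiv:0901.0856.

[DM2] P. Djakov, B. Mityagin, *Unconditional convergence of spectral decompositions of 1D Dirac operators with regular boundary conditions*, Indiana Univ. Math. J. 61 (2012); arXiv:1008.4095.

[LT] M. Lacey, C. Thiele, *On Calderón's conjecture*, Ann. of Math. 149 (1999), 475–496.

[LM1] A. Lunyov, M. Malamud, *On the Riesz basis property of root vectors system for 2×2 Dirac type operators*, J. Math. Anal. Appl. 441 (2016); arXiv:1504.04954.

[LM2] A. Lunyov, M. Malamud, *Stability of spectral characteristics and Bari basis property of boundary value problems for 2×2 Dirac type systems*, arXiv:2012.11170.

[MS] B. Mityagin, P. Siegl, *Eigensystems of Dirac operators with singular potentials*, arXiv:2608.00865.

[Pi] G. Pisier, *Grothendieck's theorem, past and present*, Bull. Amer. Math. Soc. 49 (2012), 237–323.

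[SS] A. Savchuk, A. Shkalikov, *The Dirac operator with complex-valued summable potential*, Math. Notes 96 (2014), 777–810.

[SSa] A. Savchuk, I. Sadovnichaya, *The Riesz basis property with brackets for Dirac systems with summable potentials*, Contemp. Math. Fundam. Directions 58 (2015), 128–152.

[Z] H. Zwart, *Riesz basis for strongly continuous groups*, J. Differential Equations 249 (2010).
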